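\documentclass[12pt]{iopart}
\usepackage{amssymb}

\def\ve{\varepsilon} \def\pt{p_{\rm t}} \def\la{\langle} \def\ra{\rangle}
\def\sNN{\sqrt{s_{\rm NN}}} \def\xc{X_{\rm cr}} \def\tc{T_{\rm cr}}
\def\nc{n_{\rm cr}} \def\sgc{\sigma_{\rm cr}} \def\sgb{\sigma_{\rm b}}
\def\Ob{{\cal O}}

\begin{document}

\title[Locating the critical point from inclusive data]{The QCD coexistence curve in inclusive observables and a parameter-free formula for locating the critical point from a coarse energy scan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the beam-energy dependence of an event-averaged observable, such as a transverse-momentum moment, traces the universal coexistence curve, provided the expansion is isentropic and freeze-out takes place in the critical region, close to the phase boundary. Measurements at five energies then give the critical energy in closed form. The formula contains only Ising exponents, and its error is asymptotically smaller than the spread of the energies used. It holds whether or not the excitation function has a step. When a step arises from freeze-out at the last passage through the boundary, the thermal part of the moments rises across it, but the critical energy lies below it. In the scaling limit the critical energy is the one at which the deviation from the crossover baseline reaches 1.79 times the step height.
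\end{abstract}

\maketitle

The matter produced at the relativistic heavy ion collider RHIC behaves as a quark-gluon plasma~\cite{evidence}, and mapping the phase diagram of QCD has become a central task of the field. At zero baryon chemical potential $\mu$ the plasma turns into hadrons through a crossover~\cite{crossover}. At large $\mu$ a first order line is expected, ending at a critical point, which several recent calculations place at $\mu\approx420$--$650$ MeV~\cite{where}. One aim of the energy-scan experiments is to find the collision energy at which the system passes through this point.

Most of the proposed signals are event-by-event fluctuations~\cite{SRS,review,FSS}. Event averages are much easier to measure, and their use as a probe of the transition goes back to Van Hove~\cite{VanHove}. Xu, Yu and Liu~\cite{XYL} suggested treating the scan as a single passage along the phase boundary, and predicted a step in the moments of transverse momentum $\pt$ at the critical energy. Their step comes from the zero-point vibration of assumed hadron clusters, and its height is a free parameter.

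Later work has relied on universality. The critical point bends the expansion trajectories~\cite{SRS,NA}, and their scaling near it was worked out in Ref.~\cite{transits}. Pradeep, Sogabe, Stephanov and Yee~\cite{PSSY1} showed that the entropy per baryon has a maximum on one side of the first order line. The side is fixed by the sign of a pressure derivative, and the position of the maximum depends on non-universal parameters. They then pointed out that the freeze-out chemical potential may jump as a function of energy if freeze-out is sufficiently close to the critical point~\cite{PSSY2}. This is the closest earlier result. Such a jump would signal that a critical point is nearby. To our knowledge, no way has been given to obtain its position from event averages without a model for the non-universal parameters.

In the present article we eliminate those parameters. The main result, statement (I) below, expresses the critical energy through measured averages alone and does not require a jump. Statements (II) and (III) say where the critical point lies relative to a jump when there is one, and (IV) gives the direction of the step in the $\pt$ moments.

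We make three assumptions.

(a) Near the critical point the pressure has the standard form~\cite{BEST}
\begin{equation}
P(T,\mu)=P_{\rm reg}(T,\mu)+\Phi(r,h). \label{eos}
\end{equation}
Here $\Phi$ is the singular pressure of the three-dimensional Ising class, and $P_{\rm reg}$, $r$, $h$ are analytic in $T$ and $\mu$. The phase boundary is $h=0$, and it is of first order for $r<0$. The hadronic side is $h\le0$, where $h=0$ means the limit from below. The plasma is the denser phase, so $h_\mu>0$, and $r$ increases with $T$ along the boundary, so ${\cal J}=r_Th_\mu-r_\mu h_T>0$. Subscripts $T$ and $\mu$ denote derivatives. With $M=\partial_h\Phi$ and $\ve=\partial_r\Phi$, the known behaviour on the hadronic side for $|h|\ll|r|^{\beta\delta}$ is~\cite{PV}
\begin{eqnarray}
M=-M_0|r|^\beta(1+R),\qquad &\ve=-\ve_-|r|^{1-\alpha}(1+R)\qquad &(r<0),\label{low}\\
M=O(|h|\,r^{-\gamma}), &\ve=\ve_+r^{1-\alpha}(1+R) &(r>0).\label{high}
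\end{eqnarray}
The amplitudes are positive, and $R$ stands for terms $O(|r|^{\omega\nu}+|h|/|r|^{\beta\delta})$. As usual, these expansions may be differentiated. The exponents are $\alpha=0.1101$, $\beta=0.3264$, $\delta=4.790$, $\gamma=\beta(\delta-1)$ and $\omega\nu\approx0.52$~\cite{PV,bootstrap}. We shall need
\begin{equation}
b=\frac{1-\alpha}{\beta}=2.726,\qquad c=\frac1\beta=3.064 .
\end{equation}

(b) The system expands in local equilibrium, with baryon number as its only conserved charge. The ratio $\sigma=s/n$ of entropy density to net baryon density is constant in time. The scan variable $X=\ln\sNN$ is a smooth function of $\sigma$ with $X'={\rm d}X/{\rm d}\sigma>0$. This function need not be known. The critical energy is $\xc=X(\sgc)$.

(c) At freeze-out the fluid becomes a hadron gas with the same energy density $e$, baryon density $n$ and flow velocity~\cite{CF}. An inclusive observable is a twice continuously differentiable function $\Ob=F(e,n,X)$. Radial flow, rescattering and decays are allowed in $F$ as long as they depend smoothly on these arguments. Examples are $\la\pt^k\ra$, a yield ratio, or the value of $n$ from a thermal fit.

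Two combinations of derivatives at the critical point control what follows,
\begin{equation}
A=\sgc h_\mu-h_T,\qquad B=r_T-\sgc r_\mu,\qquad Bh_\mu+Ar_\mu={\cal J}. \label{AB}
\end{equation}
Along the boundary ${\rm d}\mu/{\rm d}T=-h_T/h_\mu$, so the pressure there has slope
\begin{equation}
\frac{{\rm d}P_{\rm b}}{{\rm d}T}\Big|_{\rm cr}=s_{\rm cr}-\nc\frac{h_T}{h_\mu}=\frac{\nc A}{h_\mu}. \label{slope}
\end{equation}
Thus $A$ is small when the boundary is nearly an isobar, and then $B>0$ by Eq.~(\ref{AB}). We assume $B\ne0$ and allow $A$ to have either sign or to tend to zero. All error estimates are uniform in $A$ for bounded values of the other parameters.

Let us now consider a coarse scan. Take $N=3$ or $4$ energies $X_i$ that freeze out on the first order side, $r_i<0$, and put $y_i=-M_i>0$. We suppose that $y\le y_i\le Ky$ for a fixed $K$, and that the ratios $y_i/y_j$ $(i\ne j)$ stay away from 1. Up to a constant, the small parameter $y$ is the density difference between the coexisting phases. Take also one reference energy that freezes out on the crossover side, with $r_{\rm ref}>0$ comparable to $|r_i|$. The only condition on the freeze-out criterion is that all these points lie in a strip
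\begin{equation}
-\eta\,y^\delta\le h\le0 \label{strip}
\end{equation}
with $\eta$ small. They need not lie on a smooth curve.

At all of these points $|r|$ is of order $y^c$ and $\ve$ is of order $y^b$. Since $\omega\nu>\beta$, we have $R=O(y+\eta)$. Equations~(\ref{low}) and (\ref{high}) then give
\begin{eqnarray}
\ve_i=-\ve_-(y_i/M_0)^b\,[1+O(y+\eta)],\nonumber\\
r_i=-(y_i/M_0)^c\,[1+O(y+\eta)],\qquad M_{\rm ref}=O(\eta y). \label{curve}
\end{eqnarray}
In the plane of the densities the first order side of the strip has collapsed onto the coexistence curve. This is why the freeze-out criterion will drop out.

Differentiating Eq.~(\ref{eos}) gives
\begin{equation}
s=s_{\rm reg}+h_TM+r_T\ve,\qquad n=n_{\rm reg}+h_\mu M+r_\mu\ve. \label{dens}
\end{equation}
The analytic function $s_{\rm reg}-\sgc n_{\rm reg}$ vanishes at the critical point, so it equals $Cr+O(|h|+r^2)$ for some constant $C$. The coefficients of $M$ and $\ve$ in Eq.~(\ref{dens}) differ from their critical values by $O(y^c)$. Hence
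\begin{equation}
n(\sigma-\sgc)=-AM+B\ve+Cr+O\big(y^b(y+\eta)\big). \label{sig}
\end{equation}
Define $W=|A|y+y^b$. We divide Eq.~(\ref{sig}) by $n=\nc+O(y)$, insert Eq.~(\ref{curve}), and use $X-\xc=X'(\sigma-\sgc)+O(W^2)$. This yields
\begin{equation}
\fl X_i-\xc=\frac{X'}{\nc}\Big[Ay_i-B\ve_-\Big(\frac{y_i}{M_0}\Big)^{b}-C\Big(\frac{y_i}{M_0}\Big)^{c}\Big]+O\big(W(y+\eta)\big). \label{Xy}
\end{equation}
A term $y^2$ would dominate $y^b$, but here it occurs only multiplied by $A$ and is part of the remainder.

The observable, by contrast, is linear in $M$. From Eqs.~(\ref{dens}) and (\ref{sig}) and $e=Ts+\mu n-P$ we have, up to $O(y^2)$,
\begin{equation}
\fl n-\nc=h_\mu M,\qquad e-e_{\rm cr}=\Big(h_\mu\frac{e+P}{n}-TA\Big)_{\rm cr}M,\qquad X-\xc=-\frac{X'A}{\nc}M .
\end{equation}
Therefore $\Ob=\Ob_{\rm cr}+\kappa M+O(y^2)$, where
\begin{equation}
\kappa=h_\mu\Big(\partial_nF+\frac{e+P}{n}\,\partial_eF\Big)-A\Big(T\partial_eF+\frac{X'}{n}\,\partial_XF\Big) \label{kappa}
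\end{equation}
at the critical point. The first bracket is the derivative of $F$ along the isentrope. We use observables with $\kappa$ bounded away from zero, and choose the sign of $\Ob$ so that $\kappa>0$. The density $n$ always qualifies. The measured deviation from the reference is then
\begin{equation}
D_i\equiv\Ob_{\rm ref}-\Ob_i=\kappa y_i\,[1+O(y+\eta)]. \label{D}
\end{equation}
It is the order parameter at freeze-out, in unknown units. Eliminating $y_i$ between Eqs.~(\ref{Xy}) and (\ref{D}) gives
\begin{equation}
X_i=\xc+a_1D_i-a_2D_i^{\,b}-a_3D_i^{\,c}+O\big(W(y+\eta)\big), \label{master}
\end{equation}
with
\begin{equation}
a_1=\frac{X'A}{\nc\kappa},\qquad a_2=\frac{X'B\ve_-}{\nc(\kappa M_0)^b},\qquad a_3=\frac{X'C}{\nc(\kappa M_0)^c}.
\end{equation}
Every unknown in Eq.~(\ref{master}), including $\xc$, enters linearly. This leads to our main result.

\medskip\noindent
(I) {\it Let $N=4$, and let the weights $w_i$ solve
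\begin{equation}
\sum_iw_i=1,\qquad \sum_iw_iD_i=\sum_iw_iD_i^{\,b}=\sum_iw_iD_i^{\,c}=0. \label{weights}
\end{equation}
For small $y$ and $\eta$ the solution is unique, and
\begin{equation}
\xc=\sum_iw_iX_i+O\big(W(y+\eta)\big). \label{main}
\end{equation}
The spread $\max X_i-\min X_i$ is of order $W$, so the error is a fraction $O(y+\eta)$ of the spread. For $N=3$ the last condition in Eq.~(\ref{weights}) is dropped, and
\begin{equation}
\xc\simeq\frac{X_1\,(D_2D_3^{\,b}-D_3D_2^{\,b})+{\rm cyclic}}{(D_2D_3^{\,b}-D_3D_2^{\,b})+{\rm cyclic}}, \label{three}
\end{equation}
with an additional relative error $O(y^{\alpha/\beta})$.}
\medskip

To prove this, note that a nontrivial combination of $N$ distinct real powers of $D$ has at most $N-1$ positive zeros. (Divide by the lowest power, differentiate, and apply Rolle's theorem inductively.) The linear system (\ref{weights}) is therefore nonsingular for distinct positive $D_i$. Its solution depends only on the ratios $D_i/D_1$. By Eq.~(\ref{D}) these stay in a compact set of distinct values, so the weights are bounded. Multiplying Eq.~(\ref{master}) by $w_i$ and summing gives Eq.~(\ref{main}). For $N=3$, Cramer's rule gives Eq.~(\ref{three}), and the term $a_3D^c=O(y^by^{\alpha/\beta})$ is left over. Finally, the same nonsingularity for the powers $0,1,b$ shows that the spread of $a_1D_i-a_2D_i^b$ is comparable to $|a_1|y+|a_2|y^b$. This is comparable to $W$ because $B\neq0$, and the other terms in Eq.~(\ref{master}) are smaller. This completes the proof.

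The weights are moderate. For $D_1:D_2:D_3=1:2:3$, Eq.~(\ref{three}) reads
\begin{equation}
\xc\simeq2.596\,X_1-2.191\,X_2+0.596\,X_3 .
\end{equation}
Even if the omitted power $D^c$ were the only one present, this would miss $\xc$ by just 5\% of the spread. Extrapolating a coexistence curve with known exponents is familiar for ordinary fluids, where the temperature is controlled and both phases are measured. Here one phase suffices, and the true temperature is never needed.

We next ask how the critical point is related to a step. Suppose that freeze-out occurs at the last passage through the hadronic edge of the boundary, an idealization suggested by the closeness of chemical freeze-out to the crossover at small $\mu$~\cite{chem}. Let $\sgb(T)$ be the entropy per baryon on that edge. We consider a boundary segment $T_L\le T\le T_U$ containing $\tc$, and isentropes with $\sgb(T_L)<\sigma<\sgb(T_U)$ that leave the boundary on this segment. We take this range to include $\sgc$ and $\sigma_J=\max_{T\le\tc}\sgb(T)$. The next statement does not require the step to lie in the critical region. The existence of the jump is the effect found in Refs.~\cite{PSSY1,PSSY2}, and we derive it again in order to identify its two ends.

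\medskip\noindent
(II) {\it Suppose that $A>0$ and that $P_{\rm b}$ increases with $T$ on the segment. At $X_J=X(\sigma_J)$ the freeze-out point jumps from a state ``$-$'' on the first order line to a state ``$+$'' on the crossover line, and
\begin{equation}
\xc<X_J,\qquad T_-<\tc<T_+,\qquad n_-<n_+. \label{bracket}
\end{equation}
The jumps of energy and volume per baryon measure the critical pressure,
\begin{equation}
\Big|\,P_{\rm cr}-\frac{e_+/n_+-e_-/n_-}{1/n_--1/n_+}\Big|\le P_+-P_- . \label{press}
\end{equation}}

Indeed, by stability the pressure cannot rise during isentropic expansion. The solutions of $\sgb(T)=\sigma$ are therefore visited in order of decreasing $T$, and freeze-out occurs at
\begin{equation}
T_{\rm fz}(\sigma)=\min\{T:\sgb(T)\ge\sigma\},
\end{equation}
which increases with $\sigma$. Just below $\tc$, Eq.~(\ref{sig}) gives $\sgb-\sgc\simeq-AM/\nc>0$. Hence $\sigma_J>\sgc$. As $\sigma$ approaches $\sigma_J$ from below, $T_{\rm fz}$ tends to $T_-=T_{\rm fz}(\sigma_J)<\tc$. As it approaches from above, $T_{\rm fz}$ tends to $T_+=\inf\{T>\tc:\sgb(T)>\sigma_J\}$, which exceeds $\tc$ by continuity. Thus $P_-<P_{\rm cr}<P_+$. Both ends lie on the isentrope $\sigma_J$, so $n_-<n_+$. Along this isentrope ${\rm d}(e/n)=-P\,{\rm d}(1/n)$, and $P$ lies between $P_-$ and $P_+$. The quotient in Eq.~(\ref{press}) is consequently a mean value of $P$ in an interval that contains $P_{\rm cr}$, which proves (II).

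The step is therefore not at the critical energy. Its displacement can be read from the data.

\medskip\noindent
(III) {\it In the situation of (II), let $\sgb$ have a single maximum on the first order line, and let $A\to0^+$. Put $J=\Ob_+-\Ob_-$ and $x=(\Ob_+-\Ob)/J$. Below the step, at bounded $x\ge1$, the excitation function tends to the universal curve
\begin{equation}
\frac{X-\xc}{X_J-\xc}=\frac{bx-x^b}{b-1}. \label{shape}
\end{equation}
In particular, the critical energy is the one at which
\begin{equation}
\Ob_+-\Ob=b^{1/(b-1)}J=1.79\,J. \label{rule}
\end{equation}}

To see this, note that by Eq.~(\ref{sig}) the maximum of $\sgb$ is at $y\simeq[AM_0^b/(bB\ve_-)]^{1/(b-1)}$, which tends to zero. Then $W$ and $\sigma_J-\sgc$ are both of order $y^b$, so $r_+$ is comparable to $|r_-|$ and the state ``$+$'' can serve as the reference. Equation~(\ref{master}), with $\eta=0$, becomes $X-\xc=a_1D-a_2D^b$ in the limit. The step is at the maximum of this function, so $a_1=ba_2J^{b-1}$ and $X_J-\xc=(b-1)a_2J^b$. Division gives Eq.~(\ref{shape}), whose zero is Eq.~(\ref{rule}).

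The slowest correction is the $a_3$ term, and it has little effect on Eq.~(\ref{rule}). If it is kept, the critical value of $x$ solves
\begin{equation}
u\,\frac{x^{b-1}}{b}+(1-u)\,\frac{x^{c-1}}{c}=1,\qquad u=\frac{ba_2J^{b-1}}{a_1},
\end{equation}
up to corrections $O(y)$. For any $a_3\ge0$ we have $0<u\le1$, and the root lies between $c^{1/(c-1)}=1.72$ and $1.79$. A mean-field critical point would give 2.

The other quantities in (II) also sharpen in this limit. Evaluating Eq.~(\ref{sig}) at the two ends gives $\ve_+r_+^{1-\alpha}=(b-1)\ve_-|r_-|^{1-\alpha}$. The ratio $\ve_+/\ve_-$ is the universal specific-heat amplitude ratio, $0.536$~\cite{Hasenbusch}, so
\begin{equation}
\frac{T_+-\tc}{\tc-T_-}\to\Big(\frac{b-1}{0.536}\Big)^{1/(1-\alpha)}=3.7,
\end{equation}
although here the corrections vanish only as $|r|^\alpha$. By Eq.~(\ref{slope}) the slope of $P_{\rm b}$ is $O(y^{b-1})$ over a range $O(y^c)$. The error in Eq.~(\ref{press}) is therefore $O(y^{b+c-1})=O(J^{4.79})$.

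Let us now turn to the $\pt$ moments. We describe the hadron gas by Boltzmann statistics, with baryon numbers $0,\pm1$, and let each fluid cell emit isotropically in its rest frame. We write $\theta(e,n)$ for the temperature of this gas, which is the quantity obtained in a thermal fit and need not equal $T$.

\medskip\noindent
(IV) {\it At fixed flow velocity, every moment $\la\pt^k\ra$, $k\ge1$, of every species of primary hadron has a positive derivative with respect to $n$ along an isentrope. It therefore rises across the step in (II), and it has $\kappa>0$ for small $A$.}
\medskip

The gas has $e=e_{\rm mes}(\theta)+\bar E(\theta)\sqrt{n^2+4n_0(\theta)^2}$, where $\bar E$ is the mean baryon energy and $n_0$ is the density of baryons at zero chemical potential. All three functions increase with $\theta$, and $(\partial e/\partial n)_\theta\le\bar E\le e/n$. On the true isentrope ${\rm d}e/{\rm d}n=(e+P)/n$, so
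\begin{equation}
\Big(\frac{\partial e}{\partial\theta}\Big)_n\frac{{\rm d}\theta}{{\rm d}n}=\frac{e+P}{n}-\Big(\frac{\partial e}{\partial n}\Big)_\theta\ge\frac Pn>0 .
\end{equation}
Next take a hadron of rest-frame energy $E$ and momentum $q\hat{\bf q}$, in a cell of transverse rapidity $\rho$. The average of $\pt^k$ over directions is
\begin{equation}
G(E,q)=\Big\la\big[(E\sinh\rho+q\hat q_x\cosh\rho)^2+q^2\hat q_y^2\big]^{k/2}\Big\ra_{\hat{\bf q}} .
\end{equation}
For $k\ge1$ this is convex in each of $E$ and $q$. It is also even in each, by the symmetry $\hat{\bf q}\to-\hat{\bf q}$. It is therefore non-decreasing in both for positive arguments, and on the mass shell it is a non-constant, non-decreasing function of $E$. Hence $\partial\la\pt^k\ra/\partial\theta={\rm Cov}(E,G)/\theta^2>0$. Together with Eq.~(\ref{kappa}) this proves (IV).

The state ``$-$'' is reached later than the state ``$+$'' and may carry more flow, which reduces the step. The flow gained is of order $y|\nabla P|/(e+P)$ divided by the expansion rate. The derivatives of $P$ with respect to the densities vanish at the critical point, as the speed of sound does~\cite{transits}. For bounded density gradients the flow gained is thus $o(y)$ in the limit of (III), while the thermal step is of order $y$. So an upward step in the moments, as anticipated in Ref.~\cite{XYL}, follows without cluster vibration. Its height is set by $n_+-n_-\simeq h_\mu y$, which is half the density difference between the two phases at $T_-$.

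A step is not guaranteed, however. For $A<0<B$, Eq.~(\ref{sig}) shows that $\sgb$ increases through $\tc$, and the freeze-out point moves continuously. By Eqs.~(\ref{AB}), (\ref{dens}) and (\ref{sig}), the slope ${\rm d}n/{\rm d}\sigma$ is $-\nc h_\mu/A$ below $\sgc$ and $\nc r_\mu/B$ above it. There is then only a kink, exactly at $\xc$, of size $\nc{\cal J}/(AB)$.

Even for $A,B>0$, the step disappears if freeze-out is moved slightly off the boundary, to $h=-H$. To leading scaling order Eq.~(\ref{sig}) gives, along this line,
\begin{equation}
\nc\,\partial_r\sigma=\partial_r\ve\,\Big[B-AH^{-(b-1)/\delta}\,g\big(r/H^{1/\beta\delta}\big)\Big],
\end{equation}
where $\partial_r\ve>0$ and $g$ is the scaling function of $\partial_rM/\partial_r\ve$. It is continuous, and by Eqs.~(\ref{low}) and (\ref{high}) it tends to zero at both ends, so it has a finite positive maximum $g_*$. A jump requires $\sigma$ to be non-monotonic along the line, and this happens precisely when
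\begin{equation}
H<(g_*A/B)^{\delta/(b-1)}=(g_*A/B)^{2.77}. \label{thr}
\end{equation}
This makes the closeness condition of Ref.~\cite{PSSY2} quantitative for small $A$, where it is very restrictive.

The method (I) thus has three advantages over a search for a step.

1) It locates the critical energy. A step can be placed only within the spacing of the scan, and by (II) it is displaced from $\xc$. For $\eta=O(y)$, Eq.~(\ref{main}) reduces an error of order $W$ to $O(W^{1+1/b})=O(W^{1.37})$, without any measurement at $\xc$ or $X_J$.

2) It does not need a step. It holds for either sign of $A$, and it requires only $H\ll y^\delta$ at the energies used, however badly Eq.~(\ref{thr}) fails.

3) It can be tested. With further energies on the first order side, different subsets must give the same $\xc$, and the exponent $b$ can be compared with its mean-field value 2.

The limitations should be stated as well. Statements (I) and (III) are asymptotic, and they require freeze-out points that lie in the critical region and close to the boundary. Whether QCD provides such points is an open question~\cite{BPS}. If $A$ is positive and not small, the step in (II) may skip the whole critical region, and then only Eqs.~(\ref{bracket}) and (\ref{press}) remain. Supercooling, critical slowing down, finite size, the spread of $\sigma$ within a fireball and strangeness neutrality are not included. No comparison with data is attempted here.

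In summary, under assumptions (a)--(c) the beam energy, plotted against the deviation of an inclusive observable from its crossover value, is an image of the Ising coexistence curve. Its intercept is the critical energy, and Eqs.~(\ref{main}) and (\ref{three}) extract it from five or four energies with no adjustable parameter. A step in the $\pt$ moments is a special case. It brackets the critical temperature, it measures the critical pressure, and in the scaling limit it places the critical energy where the deviation reaches 1.79 step heights.

Since these results use only event averages, they provide a check that is independent of the fluctuation signals~\cite{review}. Agreement between the two would be much stronger evidence for the critical point than either alone.

\begin{thebibliography}{99}
\bibitem{evidence} Adams J {\it et al} (STAR) 2005 {\it Nucl. Phys.} A {\bf 757} 102
\bibitem{crossover} Aoki Y, Endr\H{o}di G, Fodor Z, Katz S D and Szab\'o K K 2006 {\it Nature} {\bf 443} 675
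\bibitem{where} Stephanov M 2024 QCD critical point: recent developments, arXiv:2410.02861
\bibitem{SRS} Stephanov M, Rajagopal K and Shuryak E 1998 {\it Phys. Rev. Lett.} {\bf 81} 4816
\bibitem{review} Bzdak A, Esumi S, Koch V, Liao J, Stephanov M and Xu N 2020 {\it Phys. Rep.} {\bf 853} 1
\bibitem{FSS} Sorensen A and Sorensen P 2024 arXiv:2405.10278
\bibitem{VanHove} Van Hove L 1982 {\it Phys. Lett.} B {\bf 118} 138
\bibitem{XYL} Xu M, Yu M and Liu L 2009 The second order phase transition in QCD phase diagram and a new approach for locating critical point using RHIC low energy scan data, arXiv preprint
\bibitem{NA} Nonaka C and Asakawa M 2005 {\it Phys. Rev.} C {\bf 71} 044904
\bibitem{transits} Akamatsu Y, Teaney D, Yan F and Yin Y 2019 {\it Phys. Rev.} C {\bf 100} 044901
\bibitem{PSSY1} Pradeep M S, Sogabe N, Stephanov M and Yee H-U 2024 {\it Phys. Rev.} C {\bf 109} 064905
\bibitem{PSSY2} Pradeep M S, Sogabe N, Stephanov M and Yee H-U 2026 A non-fluctuational signature of the QCD critical point {\it EPJ Web Conf.} {\bf 364} 15012
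\bibitem{BEST} Rehr J J and Mermin N D 1973 {\it Phys. Rev.} A {\bf 8} 472; Parotto P {\it et al} 2020 {\it Phys. Rev.} C {\bf 101} 034901
\bibitem{PV} Pelissetto A and Vicari E 2002 {\it Phys. Rep.} {\bf 368} 549
\bibitem{bootstrap} Kos F, Poland D, Simmons-Duffin D and Vichi A 2016 {\it J. High Energy Phys.} JHEP08(2016)036
\bibitem{CF} Cooper F and Frye G 1974 {\it Phys. Rev.} D {\bf 10} 186; Pradeep M S and Stephanov M 2023 {\it Phys. Rev. Lett.} {\bf 130} 162301
\bibitem{chem} Andronic A, Braun-Munzinger P, Redlich K and Stachel J 2018 {\it Nature} {\bf 561} 321
\bibitem{Hasenbusch} Hasenbusch M 2010 {\it Phys. Rev.} B {\bf 82} 174434
\bibitem{BPS} Ba\c{s}ar G, Pradeep M and Stephanov M 2026 arXiv:2603.23635
\end{thebibliography}

\end{document}
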